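# A short proof of the Shilnikov–Shilnikov–Turaev blue sky theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Shilnikov, A. Shilnikov and D. Turaev showed that splitting a surface of orbits homoclinic to a saddle cycle creates a stable cycle of unbounded length, a torus, a Klein bottle or a Smale–Williams solenoid. We give a self-contained proof of the full theorem. After a rescaling, one elementary lemma yields the invariant curve, its smoothness, the hyperbolic splitting and an explicit conjugacy with the solenoid. No invariant manifold theorem, graph transform or structural stability theorem is used.

## 1. Known results and what is new

The theorem was proved in [1], following the saddle-node version in [2, 3]. I know of no other proof of it. The proof in [1] reduces the flow to a return map of a solid torus, of degree $m$. For $m=0$ this map is a contraction. The other two cases rest on substantial outside results.

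* For $|m|=1$, it quotes the annulus principle of Afraimovich and Shilnikov [4], an invariant manifold theorem.
* For $|m|\ge2$, it puts the map in cross form and checks the cone criterion through four estimates. It then deforms the map, in two stages, to a skew product, and invokes the structural stability of hyperbolic attractors.

The recent paper [5] treats an analogous return map with the same rescaling as [1], and again refers to the Afraimovich–Shilnikov theory. There are other approaches to the individual steps. Glyzin, Kolesov and Rozov [6, 7] give general sufficient conditions for solenoidal attractors. Berger and Bounemoura [8] obtain invariant manifolds by applying Schauder's theorem to a graph transform. Capiński and Zgliczyński [9] obtain them from covering relations and cone conditions.

**What is new here is the proof.** It makes three changes.

1. We rescale by $\mu^\kappa$, with $\kappa$ strictly between $1$ and the saddle index, where [1] uses the saddle index itself. The limit map is then purely one-dimensional, and all errors are measured by one small number.
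2. We study the maximal attractor directly, applying one lemma both to tangent vectors and to differences of points. This replaces the annulus principle, the cross form and the cone criterion.
3. We write down the conjugacy. This replaces structural stability and the deformation.

The proof needs only calculus, compactness and, for $m=0$, the contraction principle.

The ingredients have precedents. The computation of the passage near the saddle is from [1]. Invariant cones are classical, and cones for pairs of points are used in [9]. Smoothness through limits of secants is the idea used in [8]. The function $H$ in §4.4 is Franks's semiconjugacy [10], which Das and Yorke [11] combine with expanding cones for torus maps.

## 2. The theorem

Let $X_\mu$ be a sufficiently smooth family of vector fields in $\mathbb R^{n+1}$, $n\ge2$. The hypotheses are those of [1].

**(A)** There is a saddle periodic orbit $L_\mu$ of period $2\pi$, whose multipliers satisfy $\max_{1<i<n}|\rho_i|<|\rho_1|<1<|\rho_n|$. Let $W^+_\mu$ be a component of $W^u_\mu\setminus L_\mu$. It is the only component if $\rho_n<0$.

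**(B)** $W_0^+\subset W^s_0\setminus W_0^{ss}$. We put $\Gamma=W_0^+\cup L_0$.

**(C)** $|\rho_1\rho_n|<1$.

**(D)** Near $L_\mu$ there are coordinates $r=(x,y)\in\mathbb R\times\mathbb R^{n-2}$, $z$, $\theta$ in which
$$\dot r=Gr,\qquad \dot z=\gamma z,\qquad \dot\theta=1,\qquad G=\operatorname{diag}(-\lambda,B).$$
The coefficients depend on $\mu$. We have $\|e^{Bt}\|=o(e^{-\lambda t})$, and $\lambda>\gamma>0$ by (C). The points $(r,z,\theta)$ and $(\sigma(r,z),\theta+2\pi)$ are identified. Here $\sigma$ changes the signs of some coordinates, and it changes that of $z$ exactly when $\rho_n<0$.

**(E)** Take small cross-sections $S_0\subset\{x=d\}$ and $S_1\subset\{z=d\}$, with $W_0^+$ meeting $S_1$ in the circle $C=\{r=0\}$. The flow defines a smooth map $S_1\to S_0$, $(r,\theta)\mapsto(r_0,z_0,\theta_0)$, given by
$$z_0=f(r,\theta,\mu),\qquad r_0=(d,g(r,\theta,\mu)),\qquad \theta_0=m\theta+h(\theta,\mu)+\tilde h(r,\theta,\mu).$$
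Here $m$ is an integer, the functions $f,g,h,\tilde h$ are $4\pi$-periodic in $\theta$, and
$$\tilde h(0,\theta,\mu)=0,\qquad f(0,\theta,\mu)=\mu\,\alpha(\theta,\mu),\qquad\alpha>0.$$

Put
$$\varphi(\theta)=m\theta+h(\theta,0)-\gamma(0)^{-1}\ln\alpha(\theta,0).$$

**Theorem** ([1]). *Assume (A)–(E) and one of the following, each inequality holding for all $\theta$:*

1. *$m=0$ and $|\varphi'|<1$;*
2. *$|m|=1$ and $m\varphi'>0$;*
3. *$|m|\ge2$ and $|\varphi'|>1$.*

*Let $V$ be a sufficiently small neighbourhood of $\Gamma$. For all small $\mu>0$ there is a compact, asymptotically stable invariant set $\Lambda_\mu\subset V$ that attracts every forward orbit which stays in $V$ and does not lie in $W^s_\mu$. In the respective cases:*

1. *$\Lambda_\mu$ is a single stable periodic orbit. Its period and length tend to infinity as $\mu\to+0$.*
2. *$\Lambda_\mu$ is a $C^1$ torus if $m=1$, and a $C^1$ Klein bottle if $m=-1$.*
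3. *$\Lambda_\mu$ is a transitive hyperbolic attractor. The flow on it is conjugate to a suspension over the inverse limit of the circle map $\theta\mapsto m\theta$, the Smale–Williams solenoid.*

*In cases 2 and 3, $\Lambda_\mu\to\Gamma$ in the Hausdorff metric as $\mu\to+0$.*

The three inequalities are exactly those of [1]. The roof function of the suspension is the return time. In [1] the solenoid is called an $\omega$-limit set for all the orbits in question. Since it contains periodic orbits, this means that it contains all their $\omega$-limit sets. By transitivity it equals some of them.

## 3. The return map

Below, $K$ denotes constants independent of $\mu$, and $\mu>0$ is small. Fix
$$1<\kappa<\beta<\lambda(0)/\gamma(0).$$
Then $\|e^{Gt}\|\le Ke^{-\beta\gamma t}$ for $t\ge0$.

Follow a point $(r,\theta)\in S_1$ to $S_0$. If $z_0=0$, its orbit lies in $W^s_\mu$. Otherwise it reaches $|z|=d$ after a further time $t$, at a point $(\bar r,\bar\theta)$, where
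$$t=\gamma^{-1}\ln(d/|z_0|),\qquad \bar r=e^{Gt}r_0,\qquad\bar\theta=\theta_0+t. \tag{1}$$
Since $|z_0|\le K(\mu+|r|)$, we get $|\bar r|\le K(\mu+|r|)^\beta$. Hence, for a small fixed $\delta>0$,
$$|\bar r|\le\tfrac12|r|+\tfrac14\mu^\kappa\qquad\text{whenever }|r|\le\delta. \tag{2}$$

Let $M=S_1\cap\{|r|\le\mu^\kappa\}$. On $M$ we have $z_0=\mu\alpha+O(\mu^\kappa)>0$. So (1) defines a map $T:M\to\operatorname{int}M$.

This is the first return map of $M$, and therefore an embedding. Indeed, no orbit of $X_0$ meets $C$ twice, so for small $\mu$ the bounded-time passage from $M$ to $S_0$ does not meet $M$ again. During the passage (1) we have $0<z<d$.

Put $R=\mu^{-\kappa}r$ and $t_\mu=\gamma^{-1}\ln(d/\mu)$. Since $\kappa>1$, as $\mu\to+0$ we have
$$z_0/\mu\to\alpha(\theta,0),\qquad \theta_0-m\theta\to h(\theta,0)$$
in $C^1$, as functions of $(R,\theta)$ with $|R|\le1$. In particular $t-t_\mu=-\gamma^{-1}\ln(z_0/\mu)$ is $C^1$-bounded, and so is $r_0$. By (1),
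$$\bar R=\big(\mu^{-\kappa}e^{Gt_\mu}\big)\,e^{G(t-t_\mu)}r_0,\qquad \bar\theta=t_\mu+\theta_0-\gamma^{-1}\ln(z_0/\mu).$$
The matrix in parentheses does not depend on $(R,\theta)$ and has norm $O(\mu^{\beta-\kappa})$.

These formulas define a lift $F$ of $T$ to the convex set $\widetilde M=\{|R|\le1\}\times\mathbb R$, and they show that
$$F(R,\theta)=\big(0,\;t_\mu+\varphi(\theta)\big)+\xi(R,\theta),\qquad \|\xi\|_{C^1}\to0. \tag{3}$$
We use the norm $\|v\|=\max(|v_R|,|v_\theta|)$. Given any $\varepsilon>0$, the error $\xi$ is $\varepsilon$-Lipschitz for all small $\mu$.

By (D), $M$ is the quotient of $\widetilde M$ by an isometry $\tau$ which adds $\ell$ to $\theta$ and may change the signs of some coordinates of $R$. Here $\ell=2\pi$ if $\rho_n>0$, and $\ell=4\pi$ if $\rho_n<0$. Since $F$ is a lift and $\bar\theta-m\theta$ is bounded,
$$F\tau=\tau^mF. \tag{4}$$

## 4. The attractor of the return map

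Let $A=\bigcap_{k\ge0}T^k(M)$. Then $T(A)=A$, and the sets $T^k(M)$ are nested compact neighbourhoods of $A$. So $A$ is asymptotically stable and attracts all of $M$.

### 4.1. Case 1

Take $\varepsilon<1-\max|\varphi'|$. By (3), $F$ is a contraction of $\widetilde M$. So $A$ is a single fixed point, with all multipliers inside the unit circle.

### 4.2. Flat and steep vectors

In cases 2 and 3, put $c=\min|\varphi'|-\varepsilon$. Take $\varepsilon$ so small that $\varepsilon<\min(1,c)$, and that $c>1$ in case 3. Call a vector $v$ *flat* if $|v_R|\le|v_\theta|$, and *steep* otherwise. These notions are invariant under $\tau$, so they also apply to tangent vectors of $M$.

**Lemma.** *Let $v_k$, $k\ge0$, be either the chords $F^kw-F^kw'$ or the tangent vectors $DF^k(w)v_0$.*

*(a) If $v_0$ is flat, then every $v_k$ is flat and $\|v_k\|\ge c^k\|v_0\|$.*

*(b) If $v_k$ is steep, then $\|v_j\|\le\varepsilon^j\|v_0\|$ for all $j\le k$. For chords, moreover, $\|v_k\|\le2\varepsilon^k$.*

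*Proof.* By (3) and the mean value theorem,
$$|(v_{j+1})_R|\le\varepsilon\|v_j\|,\qquad |(v_{j+1})_\theta|\ge\min|\varphi'|\cdot|(v_j)_\theta|-\varepsilon\|v_j\|.$$
If $v_j$ is flat, the last expression equals $c\|v_j\|\ge\varepsilon\|v_j\|$. This gives (a).

If $v_k$ is steep, then by (a) so are $v_0,\dots,v_k$. Their norms are those of their $R$-components, so the first inequality gives (b). A steep chord $v_0$ has norm at most $2$, because $|R|\le1$. ∎

We need two further facts in both cases.

**(I) $A$ meets every disc $\theta=\mathrm{const}$.** The function $\theta\circ F^k-m^k\theta$ is bounded and $m\neq0$, so $\theta\circ F^k$ is onto $\mathbb R$. Hence each of the nested compact sets $T^k(M)$ meets the disc.

**(II) For $w\in A$, the set $E^u(w)=\{v: DT^{-k}(w)v\text{ is flat for all }k\ge0\}$ is a line, and this line field is invariant.** By (a), $E^u$ is invariant, and $E^u(w)$ is a nested intersection of closed nonzero cones. So it contains a line. If $v,v'\in E^u(w)$ were distinct with $v_\theta=v'_\theta$, then $v-v'$ would be steep. Parts (b) and (a) would give
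$$\|v-v'\|\le\varepsilon^k\|DT^{-k}v-DT^{-k}v'\|\le(\varepsilon/c)^k(\|v\|+\|v'\|)\to0,$$
a contradiction. So $E^u(w)$ is exactly that line.

### 4.3. Case 2

Since $m=\pm1$, the sets $F^k(\widetilde M)$ are $\tau$-invariant by (4). So $\widetilde A=\bigcap_k F^k(\widetilde M)$ is the full preimage of $A$.

Every chord of $\widetilde A$ is flat, since by (b) a steep one would have norm at most $2\varepsilon^k$ for every $k$. Together with (I), this says that $\widetilde A$ is the graph of a $1$-Lipschitz function $R=u(\theta)$, $\theta\in\mathbb R$.

For smoothness, let $w_i\ne w_i'$ tend to $w$ in $\widetilde A$, and suppose that $(w_i-w_i')/\|w_i-w_i'\|\to v$. For each $k$, the vector
$$DF^{-k}(w)v=\lim_{i\to\infty}\frac{F^{-k}w_i-F^{-k}w_i'}{\|w_i-w_i'\|}$$
is a limit of flat vectors, so it is flat. Thus $v\in E^u(w)$. By (II), the bounded quotients $(u(\theta')-u(\theta''))/(\theta'-\theta'')$ have only one limit point as $\theta',\theta''\to\theta$. So this two-point limit exists at every $\theta$, which means that $u$ is $C^1$.

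Hence $A$ is a $C^1$ circle. By (4), $T|_A$ is a diffeomorphism of degree $m$.

### 4.4. Case 3

**Hyperbolicity.** By (a), $DT$ expands $E^u$ by at least $c>1$. For $w\in A$, let $E^s(w)$ be a limit of a subsequence of the hyperplanes $(DT^k(w))^{-1}\{v_\theta=0\}$. By (b),
$$\|DT^jv\|\le\varepsilon^j\|v\|\qquad\text{for all }v\in E^s(w),\ j\ge0.$$
So $E^s(w)$ is complementary to $E^u(w)$. It therefore consists exactly of the vectors with bounded forward iterates, and is invariant. Both fields are continuous, since they have constant dimension and are characterised by closed conditions. Thus $A$ is uniformly hyperbolic.

**Conjugacy.** By (4), the function $s=\theta\circ F-m\theta$ is $\tau$-invariant, hence bounded. Define
$$H(w)=\lim_{k\to\infty}m^{-k}\,\theta(F^kw)=\theta(w)+\sum_{k\ge0}m^{-k-1}s(F^kw).$$
Then $H:\widetilde M\to\mathbb R$ is continuous, and
$$H\circ F=mH,\qquad H\circ\tau=H+\ell,\qquad H-\theta\ \text{ is bounded}.$$
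In particular $H$ is onto.

Suppose $H(w)=H(w')$. Then $H(F^kw)=H(F^kw')$ for all $k$, so the chords $F^kw-F^kw'$ stay bounded. By (a), none of them is a nonzero flat vector. By (b),
$$\|F^kw-F^kw'\|\le2\varepsilon^k\qquad\text{for all }k. \tag{5}$$

Now regard $H$ as a map $M\to\mathbb R/\ell\mathbb Z$. Each fibre is the projection of a single level set in $\widetilde M$. The inverse limit of multiplication by $m$ is
$$\Sigma_m=\{(a_k)_{k\ge0}: a_k\in\mathbb R/\ell\mathbb Z,\ a_k=ma_{k+1}\},$$
with the shift $a\mapsto ma=(ma_0,a_0,a_1,\dots)$. Define
$$\Phi:A\to\Sigma_m,\qquad\Phi(w)=\big(H(T^{-k}w)\big)_{k\ge0}.$$
This map is continuous, and $\Phi\circ T=m\Phi$. For any $a\in\Sigma_m$,
$$\Phi^{-1}(a)=\bigcap_{k\ge0}T^k\big(H^{-1}(a_k)\big).$$
The sets on the right are nonempty and compact. They are nested because $H\circ T=mH$, and their diameters tend to zero by (5). So the intersection is exactly one point.

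Thus $\Phi$ is a continuous bijection of compact metric spaces, and it conjugates $T|_A$ to the shift. The shift is transitive, because some iterate of multiplication by $m$ maps any given arc onto the circle.

## 5. Back to the flow

Let $\Lambda_\mu$ be the union of the orbits through $A$. It is compact and asymptotically stable, and it attracts every orbit through $M$. The flow on it is the suspension of $T|_A$ under the return time $\psi=t_\mu+O(1)$.

**The three cases.** In case 1, $\Lambda_\mu$ is a stable periodic orbit of period $t_\mu+O(1)\to\infty$. Its length also tends to infinity, since $\dot\theta=1$ throughout the passage (1).

In case 2, $\Lambda_\mu$ is the mapping torus of a $C^1$ circle diffeomorphism of degree $m$. This is a torus for $m=1$ and a Klein bottle for $m=-1$.

In case 3, $\Lambda_\mu$ is the suspended solenoid. Hyperbolicity passes to the flow in the usual way. The derivative of the time-$\psi(w)$ map at $w\in A$ sends $v$ to $DTv-d\psi(v)X_\mu$. So the vectors
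$$v+\sum_{k\ge0}d\psi(DT^kv)\,X_\mu\quad(v\in E^s),\qquad v-\sum_{k\ge1}d\psi(DT^{-k}v)\,X_\mu\quad(v\in E^u),$$
carried along the flow, form its invariant contracting and expanding bundles.

**Orbits that stay in $V$.** Let $N=\{|r|<\eta,\ |z|<d\}$. Take $\eta$ so small that every orbit starting in $N\setminus\{z=0\}$ reaches $|z|=d$ with $|r|<\delta$. The set $\Gamma$ is compact and lies in $W^s_0$. So, for small $V$ and $\mu$, every forward orbit starting in $V$ enters $N$.

If $\rho_n<0$, the face $\{z=-d,\ |r|\le\delta\}$ is part of $S_1$, by the identification in (D). If $\rho_n>0$, its core circle lies in the other half of the unstable manifold, which is disjoint from $\Gamma$. We may then take $\delta$ and $V$ so small that $V$ misses this face.

In either case, an orbit that stays in $V$ and is not in $W^s_\mu$ hits $S_1\cap\{|r|\le\delta\}$. By (2) it returns there forever, and $\limsup|r|\le\frac12\mu^\kappa$ along the returns. So it enters $M$ and tends to $\Lambda_\mu$.

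**Convergence to $\Gamma$.** The passage from $S_1$ to $S_0$ takes bounded time. During the passage (1), $|r|$ is exponentially small in the time since $S_0$, and $|z|$ is exponentially small in the time remaining until $S_1$. So for every $\zeta>0$ there is a $t_*$, independent of $\mu$, such that each point of $\Lambda_\mu$ is either $\zeta$-close to $L_\mu$ or lies on an orbit segment $|t|\le t_*$ through $A$.

As $\mu\to+0$, the set $A\subset M$ approaches $C$, so these segments approach the corresponding segments of $X_0$ through $C$, which lie in $\Gamma$. Hence $\Lambda_\mu$ eventually lies in any given neighbourhood of $\Gamma$, and in particular in $V$.

If $m\ne0$, then (I) gives $A\to C$ in the Hausdorff metric. So every orbit segment of $X_0$ through $C$ is approached by segments in $\Lambda_\mu$. The former cover $W_0^+$, which is dense in the compact set $\Gamma$. Therefore $\Lambda_\mu\to\Gamma$. This completes the proof of the theorem. ∎

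## References

1. L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, *Showcase of blue sky catastrophes*, Int. J. Bifurcation and Chaos **24** (2014), 1440003; arXiv:1310.5233.
2. D. V. Turaev, L. P. Shilnikov, *Blue sky catastrophes*, Dokl. Akad. Nauk **342** (1995), 596–599.
3. L. P. Shilnikov, D. V. Turaev, *Simple bifurcations leading to hyperbolic attractors*, Comput. Math. Appl. **34** (1997), 173–193.
4. V. S. Afraimovich, L. P. Shilnikov, *The ring principle in problems of interaction between two self-oscillating systems*, J. Appl. Math. Mech. **41** (1977).
5. A. L. Shilnikov, L. P. Shilnikov, *On a stable torus in a 3D system with a saddle-focus*, arXiv:2602.12451.
6. S. D. Glyzin, A. Yu. Kolesov, N. Kh. Rozov, *The annulus principle in the existence problem for a hyperbolic strange attractor*, Sb. Math. **207** (2016), 490–518.
7. S. D. Glyzin, A. Yu. Kolesov, N. Kh. Rozov, *Solenoidal attractors of diffeomorphisms of annular sets*, Russian Math. Surveys **75** (2020), 197–252.
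8. P. Berger, A. Bounemoura, *A geometrical proof of the persistence of normally hyperbolic submanifolds*, arXiv:1109.3280.
9. M. J. Capiński, P. Zgliczyński, *Geometric proof for normally hyperbolic invariant manifolds*, arXiv:1503.03323.
10. J. Franks, *Anosov diffeomorphisms*, in: Global Analysis, Proc. Sympos. Pure Math. **14**, AMS, 1970, 61–93.
11. S. Das, J. A. Yorke, *Indestructible dynamics of torus maps*, arXiv:1512.03171.
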